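\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Mg}{\overline{\mathcal M}_g}
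\newcommand{\ov}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Hitchin's connection on all stable curves]
{Hitchin's connection and Generalized Theta Functions on All Stable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a family of smooth curves, N. Hitchin \cite{H} found a heat operator
on the powers of the theta bundle, and with it a flat projective connection
on the spaces of generalized theta functions. X. Sun and I-H. Tsai
\cite{ST} gave this operator a logarithmic extension to the stable bundles
on those stable curves which are irreducible or have a single node. Over
the same open subset of $\Mg$ they proved that the direct image of the theta
bundle is coherent. They expected coherence over all of $\Mg$, and they
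left aside the case of genus two and rank two. In this paper we
{\it extend the heat operator over all stable curves, prove the expected
coherence, and determine the direct image at every point of the boundary.}

Let $M$ be \'etale over $\Mg$, $g\ge2$, and let $\sN$ be a line bundle of
degree $d$ on the universal curve. Take the moduli spaces of semistable
bundles of rank $r\ge 2$ and determinant $\sN$ on the smooth fibres, and let
$Z$ be their closure in the relative moduli space of semistable torsion free
sheaves. The polarization is arbitrary. The family considered in \cite{ST}
is the open set $\ov f:\ov S\to M$ of stable bundles in $Z$. (For $g=r=2$
and $d$ even we enlarge it, cf. Notation \ref{spaces}.) Over the curves
treated there, $\ov f$ is smooth. Over the remaining curves $\ov f$ need
not be flat and $\ov S$ need not be normal, because the limit of $\sN$
depends on the direction in which the curve is smoothed. We therefore
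introduce the normalization $f:Y\to M$ of $Z$, which is projective over $M$,
and the inverse image $Y'\subset Y$ of $\ov S$.

Our first result is that, at every positive level, {\it Hitchin's operator
extends to a flat logarithmic projective heat operator on the whole of $Y$},
including the points given by sheaves which are not locally free
(cf. Theorem \ref{main1}). The normalization cannot be avoided: the same
statement for $\ov S$ is false (cf. Proposition \ref{nonnormal}).

Our second result is that {\it every section of the theta bundle $\Theta$
on $Y'$ extends to $Y$}. It follows that $\ov f_*\sL$ is coherent for every
line bundle $\sL$ on $\ov S$. We obtain this from a formula for $f_*\Theta$.
Let $R$ be the completed local ring of $M$ at a stable curve, let $q_e\in R$
be the parameter which smooths the node $e$, and let $k$ be the level of
$\Theta$. Then (cf. Theorem \ref{main2})
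$$f_*\Theta\otimes R=\bigoplus_\lambda I_\lambda\V_\lambda .$$
Here $\lambda$ assigns a weight of level $k$ to each node, $\V_\lambda$ is
the free $R$-module of conformal blocks of the normalized curve with these
weights, and $I_\lambda$ is an explicit monomial ideal in the $q_e$, defined
by a flow problem on the dual graph (cf. Definition \ref{ideal}).

The formula also decides whether the direct image is a vector bundle
(cf. Corollary \ref{free}). This is so over the open set of \cite{ST}, and
more generally at all curves whose dual graph is a tree with loops. The
double dual is always a vector bundle. For trivial determinant and the
canonical polarization, in every genus, {\it $f_*\Theta$ is locally free on
$\Mg$ if and only if $r=2$}.

Section 2 contains the statements and deduces them from three estimates,
collected in Proposition \ref{key}. In Section 3 we describe the boundary
divisors of the normalized moduli stack and prove the first estimate. The
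other two are proved in Section 4, where we compute the orders of theta
functions along arcs. That section ends with the example which shows that
normalization is needed.

Several earlier ideas are used. The description of the heat operator by the
Sugawara tensor is due to Y. Laszlo \cite{L}. For other constructions over
smooth curves see \cite{GJ}, \cite{BBMP}, \cite{BMW}, and for logarithmic
heat operators in rank one see \cite{S1}. A. Tsuchiya, K. Ueno and Y. Yamada
\cite{TUY} constructed the bundle of conformal blocks on $\Mg$ with its
logarithmic connection, and we rely on their sewing theorem. P. Belkale and
N. Fakhruddin \cite{BF} identified that bundle with a direct image from the
stack of ${\rm SL}_r$-bundles. This stack does not contain the twisted
limits of the determinant, which are the source of the ideals $I_\lambda$.
These limits were described in \cite{S2} for one separating node, and in
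\cite{Ho}, \cite{AP} for line bundles on arbitrary stable curves. The work
closest to Section 4 is that of P. Belkale and A. Gibney \cite{BG}. On a
fixed stable curve they showed, by estimating poles, that each summand in
the factorization of conformal blocks extends to a compactification of the
space of ${\rm SL}_r$-bundles, for a polarization depending on the summand.
Here the polarization is fixed, the curve moves, and we need the exact
orders of the poles.

\section{Heat operators and direct images}

We work over $\C$ and fix $g\ge2$, $r\ge2$ and $d\in\Z$. Let $\pi:\sC\to M$
be a family of stable curves over a variety $M$ which is \'etale over the
stack $\Mg$. We write $K$ for the relative dualizing sheaf, $B\subset M$
for the divisor of singular curves, and $M^\circ=M\setminus B$. Let $\sN$ be
a line bundle of relative degree $d$ on $\sC$. Unless said otherwise, a
{\it sheaf} $E$ is a flat family of torsion free sheaves of degree $d$ and
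of rank $r$ on each component.

Let $F$ be a vector bundle of rank $k\ge1$ on $\sC$ such that
$\chi(E\otimes F)=0$, that is,
\begin{equation}\label{chi0}
kd+r\deg F=rk(g-1).
\end{equation}
We call $E$ semistable (resp. stable) if $\chi(E'\otimes F)\le0$
(resp. $<0$) for all nonzero proper subsheaves $E'$, and we put
$$\Theta=\big(\det R\pi_*(E\otimes F)\big)^{-1}.$$
Up to a twist by a line bundle this is Seshadri's notion of stability, and
every polarization arises in this way. The canonical one is obtained when
$\det F$ is a power of $K$. There is a relative projective moduli space
$\sU(r,d)\to M$ of semistable sheaves, and $\Theta$ descends to a relatively
ample line bundle on it (\cite{Si}, see also \cite{BG}, Sections 3 and 4).
Replacing $F$ by $F^{\oplus n}$ replaces $\Theta$ by $\Theta^n$ and does not
change stability. So all that follows applies to the powers of $\Theta$.

\begin{notation}\label{spaces}
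Let $\sY^\circ\to M^\circ$ be the smooth stack of bundles whose determinant
is fibrewise isomorphic to $\sN$. Let $\sY$ be the normalization of its
closure in the stack of all sheaves. Let $Z\subset\sU(r,d)$ be the closure
of the image of the semistable part of $\sY^\circ$, and let $f:Y\to M$ be
the normalization of $Z$. Then $Y$ is the good quotient of the semistable
part $\sY^{ss}$ of $\sY$. Let $\ov f:\ov S\to M$ be the open set of stable
locally free sheaves in $Z$, and let $f':Y'\to M$ be its inverse image in $Y$.

We call the case $g=r=2$, $d$ even, {\it exceptional}. In that case the
stable locus on a smooth curve is the complement of a quartic in
$\mathbb P^3$, hence affine, and we add all of $Z|_{M^\circ}$ to $\ov S$.
In all cases the part of $\sY^\circ$ which does not lie over $\ov S$ has
codimension at least $2$.
\end{notation}

\begin{defn} (cf. \cite{GJ}, \cite{ST}.)
Let $\sL$ be a line bundle on an open subset of $Y$ and let $\xi$ be a local
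section of $T_M(-\log B)$. A {\it heat operator over $\xi$} is a differential
operator $D:\sL\to\sL$ of order $\le2$, in Grothendieck's sense, such that
$[D,a]=\xi(a)$ for $a\in\sO_M$. A {\it logarithmic projective heat operator}
assigns to each $\xi$, in an $\sO_M$-linear way, a heat operator over $\xi$
defined locally on $M$ and modulo $\sO_M$. It is {\it flat} if it preserves
brackets. It then induces a flat logarithmic projective connection on the
direct image of $\sL$.
\end{defn}

Our statements are \'etale local on $M$. Near a point $0\in M$ we may
therefore make the following choices.

\begin{notation}\label{local}
Let $\Gamma$ be the dual graph of the fibre over $0$, with vertex set
$\Gamma_0$ and edge set $\Gamma_1$. Orient each edge $e$ from $e^-$ to $e^+$.
We assume that $M$ is affine, with \'etale coordinates
$(q,t)=((q_e)_{e\in\Gamma_1},t)$ centred at $0$, and that $\sC$ has the
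\'etale local equation $z'z''=q_e$ at the node $e$. The dual graph of any
fibre is obtained from $\Gamma$ by contracting the edges with $q_e\ne0$.

Choose disjoint sections $p_i$ in the smooth locus, meeting every component
of every fibre, such that $\sN=\sO(\sum d_ip_i)$. Choose a formal coordinate
$z_i$ and a formal trivialization of $F$ along each $p_i$. Put $P=\sum p_i$
and $\sA=H^0(\sC\setminus P,\sO)$. Let $v(i)\in\Gamma_0$ be the component met
by $p_i$. Finally, we trivialize the line bundle
$\det R\pi_*((\sO^{r-1}\oplus\sN)\otimes F)$ on $M$.
\end{notation}

Let $\g=\mathfrak{sl}_r$, with the trace form. Let $P_k$ be the set of its
dominant weights of level at most $k$, and let $H_\lambda$ be the irreducible
integrable module of level $k$ attached to $\lambda\in P_k$. We list the
coordinates of $\lambda$ in increasing order:
$$\lambda_1\le\dots\le\lambda_r\le\lambda_1+k,\qquad \sum\lambda_i=0 .$$
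The fundamental weights are written $\omega_j$, with $j\in\Z/r$ and
$\omega_0=0$.

Let $\Gr$ be the ind-variety of tuples of lattices
$\Lambda_i\subset\C((z_i))^r$ with
$\wedge^r\Lambda_i=z_i^{-d_i}\C[[z_i]]$. Its base point $x_0$ is given by
$\Lambda_i^0=\C[[z_i]]^{r-1}\oplus z_i^{-d_i}\C[[z_i]]$. It is an increasing
union of Schubert varieties, which are irreducible and normal. Let
$\sO(-k)$ be the line bundle with fibre
$\bigotimes_i\det(\Lambda_i:\Lambda_i^0)^k$. It is a subbundle of the
trivial bundle with fibre
$$H=\bigotimes_iH_{k\omega_{d_i}},$$
and $H^0(\Gr,\sO(k))=H^*$ (cf. \cite{Ku}). Gluing the lattices to the
trivial bundle on $\sC\setminus P$ gives
$$u:\Gr\times M^\circ\to\sY^\circ,\qquad u^*\Theta=\sO(k).$$
We use the uniformization theorem in the following form (\cite{BL},
\cite{DS}, \cite{LS}; see \cite{BF} for families with several sections).
The stack of bundles $E$ with an isomorphism $\det E\cong\sN$ is the quotient
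of $\Gr\times M^\circ$ by the ind-group ${\rm SL}_r(\sA)$, whose fibres are
integral. Since scalars act trivially on $\Theta$, the sections of $\Theta$
on an open substack $\sW\subset\sY^\circ$ are thus the sections of $\sO(k)$
on $u^{-1}(\sW)$ killed by $\g\otimes\sA$.

In particular, let $\V$ be the vector bundle of conformal blocks on $M$,
that is, of $(\g\otimes\sA)$-invariant linear forms on $H\otimes\sO_M$.
Over $M^\circ$ the direct images of $\Theta$ from $\sY$, $Y$ and $Y'$ all
coincide with $\V$.

We now write down the heat operator, following \cite{L}. A section $\xi$ of
$T_M(-\log B)$ lifts to a derivation $\ov\xi$ of $\sA$, because it lifts
locally on $\sC$ and $\sC\setminus P$ is affine. At $p_i$ write
$\ov\xi=\xi+l_i$ with $l_i\in\sO_M((z_i))\partial_{z_i}$. For an orthonormal
basis $J_a$ of $\g$, the Sugawara operators are
$$T[z^{n+1}\partial_z]=-\frac1{2(k+r)}\sum_{a,m}:\!J_a(m)J_a(n-m)\!:\,.$$
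They satisfy $[T[l],J\otimes a]=J\otimes l(a)$, and $l\mapsto T[l]$ preserves
brackets modulo scalars. Define an operator on local sections of $\sO(k)$
on $\Gr\times M$ by
\begin{equation}\label{heat}
D_\xi=\xi-\sum_i{}^tT[l_i].
\end{equation}
The sum in the transpose ${}^tT[l_i]$ becomes finite on restriction to a
Schubert variety, since $J_a(m)$ acts trivially on that variety and its line
bundle for large $m$. As $[\xi+\sum T[l_i],J\otimes a]=J\otimes\ov\xi(a)$ for
$a\in\sA$, the operator $D_\xi$ preserves the sections killed by
$\g\otimes\sA$. Hence it acts on the sections of $\Theta$ over all open
substacks of $\sY^\circ$, and over all open subsets of $Y|_{M^\circ}$.

\begin{prop}\label{smooth} {\rm (cf. \cite{L}, \cite{GJ})}
Over $M^\circ$, the class of $D_\xi$ modulo $\sO_{M^\circ}$ is independent
of all choices. It defines Hitchin's flat projective heat operator.
\end{prop}

\begin{proof}
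By \eqref{heat}, $D_\xi$ is a heat operator over $\xi$. Its second order
symbol at a cotangent vector $\varphi\in H^0({\mathcal E}nd^0(E)\otimes K)$
is a constant times $\sum_i{\rm Res}\,(l_i\,{\rm Tr}\,\varphi^2)$. This is
the pairing of ${\rm Tr}\,\varphi^2$ with the Kodaira--Spencer class of
$\xi$, so it is a multiple of Hitchin's symbol.

Outside the exceptional case, the stable locus of a fibre has no nonzero
vector fields and no nonconstant functions, and the Kodaira--Spencer map of
the family of stable loci is injective (\cite{NR}, \cite{H}). By the first
two facts, a heat operator over $\xi$ is determined modulo $\sO_{M^\circ}$
by its symbol. By the third, there is no heat operator of order one over
$\xi\neq0$. So at most one multiple of a given symbol can occur, and
$D_\xi$ is Hitchin's operator.

In the exceptional case the operator is singled out, as in \cite{GJ}, by its
symbol and its invariance under the points of order two of the Jacobian.
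Indeed no nonzero vector field on $\mathbb P^3$ is invariant under this
group. Let $\alpha$ be such a point. A trivialization of $\alpha^{\oplus2}$
on $\sC\setminus P$ gives a loop $\gamma$ with
$u(\gamma x)=u(x)\otimes\alpha$. Conjugation by $\gamma$ changes
$\xi+\sum T[l_i]$ by a scalar and by
$-\ov\xi(\gamma)\gamma^{-1}\in\g\otimes\sA$. Thus $D_\xi$ is invariant modulo
scalars.

Finally, $a\ov\xi$ lifts $a\xi$ for $a\in\sO_M$, and $[\ov\xi,\ov\eta]$ lifts
$[\xi,\eta]$. This gives linearity and flatness.
\end{proof}

Next we recall sewing. Let $R=\widehat\sO_{M,0}=\C[[q,t]]$. A subscript $R$
denotes base change, and $[1/q]$ means that all $q_e$ are inverted. After a
choice of formal coordinates at the nodes, $\sC_R$ is obtained by sewing a
family of smooth curves over $R$, with one connected component for each
vertex and two additional sections for each edge. For
$\lambda=(\lambda_e)\in P_k^{\Gamma_1}$, place $H_{\lambda_e}$ at the section
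on $e^+$ and $H_{\lambda_e^*}$ at the section on $e^-$. Put
$\HH_\lambda=\bigotimes_eH_{\lambda_e}\otimes H_{\lambda^*_e}$. Let
$\V_\lambda$ be the module of conformal blocks
$\psi:H\otimes\HH_\lambda\to R$ of this smooth family. It is free of finite
rank and its formation commutes with base change.

Let $b_e$ run through a basis of $H_{\lambda_e}$ consisting of homogeneous
weight vectors, with degrees $\deg b_e\ge0$ starting from $0$. Let $b_e^*$ be
the dual basis of $H_{\lambda_e^*}$, in which the weights are opposite. For
$b=\otimes b_e$ write $q^{\deg b}=\prod q_e^{\deg b_e}$. The sewing theorem
(\cite{TUY}, Section 6, see also \cite{Lo}) says that
\begin{equation}\label{sew}
\Psi(\psi)(w)=\sum_bq^{\deg b}\,\psi(w\otimes b\otimes b^*),\qquad w\in H,
\end{equation}
defines an isomorphism $\Psi:\bigoplus_\lambda\V_\lambda\cong\V\otimes R$.
We fix a basis of each $\V_\lambda$. We say that $q^m$ {\it occurs} in
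$\psi\in\V_\lambda[1/q]$ if it has a nonzero coefficient, in $\C[[t]]$, in
some coordinate of $\psi$.

\begin{defn}\label{ideal}
For $\lambda\in P_k$ and $c\in\R$ let
$$G_\lambda(c)=\sum_{i=1}^r\sum_{n\ge0}
\max\big(0,\ |c-\lambda_i|-k(n+\tfrac12)\big).$$
This is a convex piecewise linear function. It vanishes exactly on the
nonempty interval $[\lambda_r-\frac k2,\lambda_1+\frac k2]$. For
$v\in\Gamma_0$ and $c\in\R^{\Gamma_1}$ let
$$\delta_v=\frac kr\deg_v\sN+\deg_vF-\frac k2\deg_vK,\qquad
(\partial c)_v=\sum_{e^+=v}c_e-\sum_{e^-=v}c_e .$$
By \eqref{chi0} we have $\sum\delta_v=0$. For $\lambda\in P_k^{\Gamma_1}$, let
$I_\lambda\subset R$ be the ideal generated by the monomials $q^m$ for which
there is a $c\in\R^{\Gamma_1}$ with
$$\partial c=\delta,\qquad m_e\ge G_{\lambda_e}(c_e)\quad\text{for all }e.$$
\end{defn}

\begin{prop}\label{key}
i) Let $W$ be a prime divisor of $\sY$ lying over $B$. For every rational
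section $s$ of $\Theta$ one has $\ord_W(D_\xi s)\ge\ord_W(s)$.

ii) If $\psi\in I_\lambda\V_\lambda$, then $\Psi(\psi)$ is regular on $\sY_R$.

iii) If $\psi_\lambda\in\V_\lambda[1/q]$ and $\sum_\lambda\Psi(\psi_\lambda)$
is regular on $Y'_R$, then $\psi_\lambda\in I_\lambda\V_\lambda$ for all
$\lambda$.
\end{prop}

\begin{proof}
These are proved in Theorems \ref{estimate}, \ref{lower} and \ref{converse}.
\end{proof}

\begin{thm}\label{main1}
Let $U$ be an open set with $Y'\subset U\subset Y$. Let $\sL$ be a line
bundle on $U$ which, on the geometric generic fibre, is a positive power of
the theta bundle. Then Hitchin's operator extends uniquely to a flat
logarithmic projective heat operator on $\sL$. In particular $f_*\Theta$
carries a flat logarithmic projective connection on all of $M$.
\end{thm}

\begin{proof}
Extend $\sL$ to a reflexive sheaf on $Y$. By \cite{DN}, \'etale locally on
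$M$ there is a bundle $F'$, satisfying \eqref{chi0} with its own rank, whose
determinant bundle $\Theta'$ agrees with $\sL$ on the generic fibre. The
fibres over $M^\circ$ are integral, so after shrinking $M$ we may identify
$\sL$ with $\Theta'$ over $M^\circ$. Neither \eqref{heat} nor Proposition
\ref{key} i) involves stability, so both apply to $\Theta'$.

Let $W_0$ be a prime divisor of $Y$ lying over $B$. Some prime divisor $W$
of $\sY^{ss}$ dominates it. Near the generic point of $W$, the pullback of
$\sL$ differs from $\Theta'$ by a multiple of $W$. Hence the order along $W$
of a section of $\Theta'$ is a strictly increasing affine function of its
order along $W_0$ as a section of $\sL$. By Proposition \ref{key} i), $D_\xi$
does not lower the order along $W_0$. As $Y$ is normal, $D_\xi$ preserves
$\sL$. The identities which define a heat operator persist by density.

By Proposition \ref{smooth}, two local choices of $D_\xi$ differ by a
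function on $M^\circ$. Multiplication by this function preserves $\sL$, so
it lies in $f_*\sO_Y=\sO_M$. The same argument applies to the functions
which measure the failure of linearity and flatness, and it gives uniqueness.
\end{proof}

\begin{thm}\label{main2}
i) One has $f'_*\Theta=f_*\Theta$, and at every point of $M$ the sewing map
gives an isomorphism
$$\bigoplus_{\lambda\in P_k^{\Gamma_1}}I_\lambda\V_\lambda\ \cong\
f_*\Theta\otimes R .$$

ii) For every line bundle $\sL$ on $\ov S$, the sheaf $\ov f_*\sL$ is
coherent on $M$. The same holds for line bundles on $Y'$.
\end{thm}

\begin{proof}
By flat base change and Proposition \ref{key} ii), iii),
$$\Psi\Big(\bigoplus I_\lambda\V_\lambda\Big)\subset f_*\Theta\otimes R
\subset f'_*\Theta\otimes R\subset\Psi\Big(\bigoplus I_\lambda\V_\lambda\Big).$$
Since $R$ is faithfully flat over $\sO_{M,0}$, this proves i). For ii) let
$M$ be affine. Then $\Theta$ is ample on the integral scheme $\ov S$, so
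$\sL$ embeds in $\Theta^n$ for some $n\ge1$. Thus $\ov f_*\sL$ is a
quasi-coherent subsheaf of $f'_*\Theta^n=f_*\Theta^n$, which is coherent
because $f$ is projective. The argument for $Y'$ is the same.
\end{proof}

\begin{cor}\label{free}
i) The double dual of $f_*\Theta$ is locally free. The sheaf $f_*\Theta$ is
free at $0$ if and only if, for every $\lambda$ with $\V_\lambda\ne0$, there
is a $c\in\R^{\Gamma_1}$ with $\partial c=\delta$ and
$$|c_e-\lambda_{e,i}|\le k/2\quad
\text{for all $i$ and all nonseparating edges $e$.}$$

ii) If every nonseparating edge of $\Gamma$ is a loop, then $f_*\Theta$ is
free at $0$.

iii) Let $\sN=\sO$, let $k$ be even and $F=(\sO\oplus K)^{\oplus k/2}$.
If $r=2$, then $f_*\Theta=\V$ at every stable curve. If $r\ge3$, then for
every $g\ge2$ neither $f_*\Theta$ nor $\ov f_*\Theta$ is locally free on $\Mg$.
\end{cor}

\begin{proof}
The equation $\partial c=\delta$ determines $c_e$ when $e$ is separating,
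and allows any value of $c_e$ for a given nonseparating $e$. Hence the
greatest common divisor of $I_\lambda$ is $q^{m}$, where
$m_e=\lceil G_{\lambda_e}(c_e)\rceil$ for separating $e$ and $m_e=0$
otherwise. The double dual of $I_\lambda$ is $(q^m)$, and $I_\lambda$ is free
exactly when it contains $q^m$. This proves i). The values of $c$ on loops
do not enter $\partial c$, which gives ii).

In iii) we have $\delta=0$. For $r=2$ all coordinates satisfy
$|\lambda_{e,i}|\le k/2$, so $c=0$ shows that $I_\lambda=R$. For $r\ge3$ take
two smooth curves of genera $0$ and $g-2$ which meet in three points. Orient
the three edges in the same direction and let
$$\lambda=(k\omega_{r-1},\,k\omega_{r-1},\,k\omega_2).$$
The weights $k\omega_j$ form a group $\Z/r$ under the fusion product, and on
each component the indices of the inserted weights add up to $0$ modulo $r$.
So the rank of $\V_\lambda$ is the product of the Verlinde numbers of the
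two components, which is positive. The smallest coordinate of $k\omega_j$ is
$-kj/r$ for $0\le j<r$. A solution $c$ as in i) would therefore give
$$0=\sum_ec_e\le\sum_e(\lambda_{e,1}+\tfrac k2)=-2k+\tfrac{3k}2<0 .$$
Thus $f_*\Theta$ is strictly contained in its double dual. Over curves with
at most one node $\ov S$ is smooth (\cite{ST}, Lemma 4.4), so the subsheaf
$\ov f_*\Theta$ of $f_*\Theta$ has the same double dual. It is not reflexive
either.
\end{proof}

\section{Boundary Divisors and the Determinant Bundle}

We keep Notation \ref{local}. Stability plays no role in this section. We
first extend $u$ to the boundary in many ways, and then show that these
extensions reach every boundary divisor of $\sY$.

\begin{defn}
A {\it type} is a pair $(\ell,\phi)\in\Z_{\ge0}^{\Gamma_1}\times\Z^{\Gamma_0}$
such that $\phi_{e^+}=\phi_{e^-}$ whenever $\ell_e=0$. Its {\it slopes} are
$a_e=(\phi_{e^+}-\phi_{e^-})/\ell_e$, with $a_e=0$ if $\ell_e=0$. We put
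$$M_\ell=\Spec\ \sO_M[\varpi,\theta_e^{\pm1}:e\in\Gamma_1]\big/
(q_e-\theta_e\varpi^{\ell_e}).$$
\end{defn}

The scheme $M_\ell$ is smooth, and $\sC\times_MM_\ell$ is normal. The
components of its fibres over $\varpi=0$ are indexed by the vertices of the
graph obtained by contracting the edges with $\ell_e=0$. So $\phi$ defines a
Weil divisor supported over $\varpi=0$. Let $\sO(\phi)$ be the corresponding
reflexive sheaf. At a node $z'z''=\varpi^{\ell_e}$ it is isomorphic to an
ideal $(z',\varpi^j)$ with $0\le j<\ell_e$. Hence it is flat over $M_\ell$
with torsion free fibres. It is invertible if all slopes are integers.

Glue lattices to $\sO^{r-1}\oplus\sO(\phi)$ on the complement of $P$, using
the generator $\varpi^{-\phi_{v(i)}}$ of $\sO(\phi)$ along $p_i$. This gives
a family of sheaves on $\Gr\times M_\ell$, which belongs to $\sY^\circ$ for
$\varpi\ne0$. The product of a Schubert variety with $M_\ell$ is normal, so
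we obtain a morphism
$$u_\phi:\Gr\times M_\ell\to\sY .$$

Let $h={\rm diag}(0,\dots,0,1)-\frac1r\,{\rm id}\in\g$. Let $h_v$ be the sum
of its actions on the factors of $H$ with $v(i)=v$. Let $\sq:\R\to\R$ be the
function which equals $a^2$ at integers $a$ and is affine between
consecutive integers. Put
$$\epsilon=\frac k2\sum_e\ell_e\sq(a_e)-\sum_v\phi_v\delta_v .$$

\begin{lem}\label{det}
There is an isomorphism $u_\phi^*\Theta\cong\sO(k)$ on $\Gr\times M_\ell$
with the following property. If $s$ is a local section of $\Theta$ on
$\sY^\circ$ and $w\in\sO(-k)\subset H$, then for $\varpi\ne0$
$$(u_\phi^*s)(w)=(u^*s)\big(\varpi^{\,\epsilon-\sum_v\phi_vh_v}\,w\big).$$
\end{lem}

\begin{proof}
The sheaf $u_\phi(x_0)$ is $\sO^{r-1}\oplus\sN(\phi)$. Inside their common
restriction to $\varpi\neq0$ we have
$$\det R\pi_*(\sN(\phi)\otimes F)=\varpi^{-n}\det R\pi_*(\sN\otimes F),$$
where we claim that
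\begin{equation}\label{RR}
n=\sum_v\phi_v\Big(k\deg_v\sN+\deg_vF-\frac k2\deg_vK\Big)
-\frac k2\sum_e\ell_e\sq(a_e).
\end{equation}
It suffices to compute over the local ring of a generic point of $\varpi=0$.
In the minimal resolution of the curve, the node $e$ becomes a chain with
$\ell_e$ nodes. Extend $\phi$ to a vertical divisor $\Delta$ on the
resolution, such that along each chain the successive differences of the
multiplicities are first $\lfloor a_e\rfloor$ and then
$\lfloor a_e\rfloor+1$. Then $\sO(\Delta)$ has degree $1$ on at most one
curve of each chain and degree $0$ on the others. So its higher direct image
vanishes and its direct image has torsion free fibres, hence equals
$\sO(\phi)$. By Riemann--Roch,
$$n=\Delta\cdot\det(\sN\otimes F)+\tfrac k2(\Delta^2-\Delta\cdot K).$$
Now $-\Delta^2$ is the sum over all nodes of the squared differences of the
multiplicities, which is $\sum\ell_e\sq(a_e)$. This proves \eqref{RR}.

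Thus $\varpi^{-n}$ times the generator chosen in Notation \ref{local}
trivializes $\Theta^{-1}$ along $u_\phi(x_0)$. This trivialization
identifies $u_\phi^*\Theta$ with $\sO(k)$. For $\varpi\ne0$ we have
$u_\phi(x)=u(\gamma x)$, where $\gamma$ acts at $p_i$ by
${\rm diag}(1,\dots,1,\varpi^{-\phi_{v(i)}})$. As $\gamma$ fixes $x_0$, it
acts on the relative determinants $\det(\Lambda_i:\Lambda_i^0)$. Calling
$\ov\gamma$ the resulting action on $\sO(-k)$, we get
$$(u_\phi^*s)(w)=(u^*s)(\varpi^{-n}\ov\gamma w).$$
Two liftings of $\gamma$ to $\sO(-k)$ differ by a scalar. On the fibre at
$x_0$, the lifting $\ov\gamma$ acts trivially and $h_v$ acts by
$k(1-\frac1r)\deg_v\sN$. Hence
$$\ov\gamma=\varpi^{\sum_v\phi_v(k(1-1/r)\deg_v\sN-h_v)}.$$
Together with \eqref{RR} this gives the formula.
\end{proof}

\begin{defn}
An {\it arc} consists of a ring $O=\kappa[[\varpi]]$ with $\kappa\supset\C$
algebraically closed, a morphism $\Spec O\to M$, and a sheaf $E$ on $\sC_O$
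whose generic fibre belongs to $\sY^\circ$. It lifts uniquely to
$\Spec O\to\sY$. Its type $(\ell,\phi)$ is defined by $\ell_e=\ord q_e$ and
by
$$\det E\cong\sN(\phi)\quad\text{on the locus where $E$ is locally free.}$$
Here $\Spec O\to M$ factors through $M_\ell$, and $\phi$ is determined up to
a constant. The {\it defect} of the arc at a node $e$ is the integer $n_e$
such that the closed fibre $E_\kappa$ is locally isomorphic to
$\sO^{r-n_e}\oplus\mathfrak m^{\oplus n_e}$, where $\mathfrak m$ is the ideal
of the node.
\end{defn}

A prime divisor $W$ of $\sY$ lying over $B$ gives an arc. Indeed, take a
component of $W$ in a smooth chart, and let $O$ be the completed strict
henselization of its local ring. The order of a section along this arc is
$\ord_W$. The next lemma takes the place of the density of locally free
sheaves in \cite{ST}, Proposition 4.9. Like that statement it is proved by
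counting dimensions.

\begin{lem}\label{defect}
The arc of a prime divisor of $\sY$ lying over $B$ has defect at most $1$
at every node.
\end{lem}

\begin{proof}
Let $Q$ be a smooth chart, of relative dimension $n$, of the stack of all
sheaves. Its pullback to $\sY$ is finite over $Q$ and has dimension
$\dim M+n+r^2(g-1)-g$. Hence the residue field $\kappa$ of the arc is
algebraic over the residue field of a point of $Q$, and
$$\trdeg(\kappa/\C)=\dim M+n+r^2(g-1)-g-1 .$$
The valuation of $O$ restricts to a nontrivial valuation of $\C(M)$. Let
$\kappa_0\subset\kappa$ be the algebraic closure of the residue field of this
restriction. Then $\trdeg(\kappa_0/\C)\le\dim M-1$, so
\begin{equation}\label{tr1}
\trdeg(\kappa/\kappa_0)\ge n+r^2(g-1)-g .
\end{equation}

The closed fibre $C$ of the curve is defined over $\kappa_0$. Let $N$ be the
set of nodes with $n_e>0$, and let $C'$ be the normalization of $C$ at $N$.
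Let $E'$ be the pullback of $E_\kappa$ to $C'$ modulo torsion. We claim that
$\det E'$ is defined over $\kappa_0$. We may take for $\varpi$ a root of one
of the $q_e$. Then the coordinates of $\Spec O\to M_\ell$ are algebraic over
$\C(M)$, so the closed point maps to a $\kappa_0$-point of $M_\ell$. Thus
$\sN(\phi)|_C$ is defined over $\kappa_0$. Its pullback to $C'$ modulo
torsion is isomorphic to $\det E'$ away from the points over $N$. These are
smooth $\kappa_0$-points of $C'$, and the claim follows.

A sheaf on $C$ with defects $(n_e)$ is given by a bundle on the normalization
of $C$ together with, for each node, a quotient of dimension $r-n_e$ of the
sum of the two fibres. So these sheaves form a stack of dimension
$r^2(g-1)-\sum n_e^2$. The map $E_\kappa\mapsto\det E'$ from this stack to
$\Pic(C')$ is equivariant under $\Pic^0(C)$, which acts transitively on each
component of $\Pic(C')$. Hence its fibres have codimension at least
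$h^1(\sO_{C'})\ge g-|N|$. By the claim, our point of $Q_{\kappa_0}$ lies over
one such fibre. Therefore
$$\trdeg(\kappa/\kappa_0)\le n+r^2(g-1)-g-\sum_{e\in N}(n_e^2-1).$$
Comparison with \eqref{tr1} gives $n_e=1$ for $e\in N$.
\end{proof}

\begin{lem}\label{normalform}
An arc of type $(\ell,\phi)$ with all defects at most $1$ is isomorphic to
$u_\phi(x)$ for some $x\in\Gr(O)$.
\end{lem}

\begin{proof}
We adapt the usual argument for ${\rm SL}_r$-bundles (cf. \cite{BL},
\cite{DS}). Choose $n$ such that $E_\kappa(nP)$ is globally generated and has
no $H^1$. Then $r-1$ general sections are independent at every smooth point
of the curve, since dependence at a given point is a condition of codimension
$2$. At each node $E_\kappa$ has a free quotient of rank $r-1$, and general
sections give a basis of it. Thus $\sO(-nP)^{r-1}\to E_\kappa$ is locally a
split injection.

Lift the sections to $E$. The local retractions lift as well, because
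${\mathcal E}xt^1(E_\kappa,\sO)=0$ for a torsion free sheaf on a Gorenstein
curve. By properness, $\sO(-nP)^{r-1}\to E$ is locally split everywhere. So
it splits on the affine scheme $\sC_O\setminus P$. The complementary summand
is reflexive of rank one, and agrees with $\det E$ outside the nodes. Hence
$E\cong\sO^{r-1}\oplus\sO(\phi)$ on $\sC_O\setminus P$, compatibly with
$\det E\cong\sN(\phi)$. The completions of $E$ along the $p_i$ give the
lattices of $x$.
\end{proof}

Suppose that the slopes are integers, and fix a geometric point of $M_\ell$.
The same proof shows that every bundle with determinant $\sN(\phi)$ on the
fibre over this point is of the form $u_\phi(x)$.

\begin{thm}\label{estimate}
For every prime divisor $W$ of $\sY$ lying over $B$ and every rational
section $s$ of $\Theta$, one has $\ord_W(D_\xi s)\ge\ord_W(s)$.
\end{thm}

\begin{proof}
Let $s\ne0$ and $n=\ord_W(s)$. By Lemmas \ref{defect} and \ref{normalform},
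the arc of $W$ factors as $\Spec O\to\Gr\times M_\ell\to\sY$ through some
$u_\phi$. Choose an open substack $\sW$ meeting $W$, in which $W$ is a Cartier
divisor and is the whole inverse image of $B$, and in which $s$ has no other
pole. Let $\Omega$ be $u_\phi^{-1}(\sW)$, with those components of
$\varpi=0$ removed which the arc does not meet. On the intersection of
$\Omega$ with $X\times M_\ell$, for any large Schubert variety $X$, the
divisor $u_\phi^*W$ is a multiple of the prime divisor $\varpi=0$.
Restriction to the arc shows that the multiple is $1$. So
$\varpi^{-n}u_\phi^*s$ is regular on $\Omega$.

Lift $\xi$ to $M_\ell$ by
$$\xi(\varpi)=0,\qquad \xi(\theta_e)=\theta_e\,\xi(q_e)/q_e .$$
This vector field is regular because $\xi$ is logarithmic. Formula
\eqref{heat} now defines an operator $D'$ which preserves the regular
sections of $\sO(k)$ on $\Gr\times M_\ell$. It commutes with $\varpi$. It also
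commutes with $\varpi^{-\sum\phi_vh_v}$, since the Sugawara operators are
invariant under constant loops. By Lemma \ref{det},
$$\varpi^{-n}u_\phi^*(D_\xi s)=D'(\varpi^{-n}u_\phi^*s).$$
The right side is regular on $\Omega$. Restricting to the arc gives
$\ord_W(D_\xi s)\ge n$.
\end{proof}

\section{Theta Functions at Singular Curves}

For a weight vector $b$, let $h(b)$ denote the eigenvalue of $h$ on $b$.

\begin{lem}\label{legendre}
For $\lambda\in P_k$ and $a\in\R$, the minimum in
$$A_\lambda(a)=\frac k2\sq(a)+\min_b\big(\deg b+a\,h(b)\big),$$
taken over the homogeneous weight vectors $b\in H_\lambda$, exists. The
function $A_\lambda$ is convex, $A_\lambda(0)=0$, and
$G_\lambda(c)=\max_a(ac-A_\lambda(a))$. In particular
\begin{equation}\label{young}
A_\lambda(a)\ge ac-G_\lambda(c),
\end{equation}
with equality exactly when $a$ is a subgradient of $G_\lambda$ at $c$.
\end{lem}

\begin{proof}
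Extend the coordinates to a nondecreasing sequence by
$\lambda_{j+r}=\lambda_j+k$, $j\in\Z$. Fix $j$ and let $j-1<a<j$. The weight
$$\mu=(\lambda_{j+1},\dots,\lambda_{j+r-1},\ \lambda_j-k(j-1))$$
has sum $0$ and is congruent modulo $k$ to a permutation of $\lambda$. So it
lies in the orbit of $\lambda$ under the affine Weyl group, and it is the
weight of an extremal vector $b_j\in H_\lambda$.

A root vector $X_\alpha\otimes z^{-n}$ changes $\deg+a\,h$ by $n+a\alpha(h)$.
It kills the extremal vector $b_j$ when $(\mu,\alpha)-nk\ge0$. Write
$\varepsilon_i$ for the coordinate weights, and let $i,i'<r$. The change is
negative in the following three cases, and in each of them $b_j$ is killed:
\begin{align*}
\alpha&=\varepsilon_i-\varepsilon_{i'},& n&\le-1,&
(\mu,\alpha)-nk&\ge\lambda_{j+i}-\lambda_{j+i'}+k\ge0;\\
\alpha&=\varepsilon_r-\varepsilon_i,& n&\le-j,&
(\mu,\alpha)-nk&\ge\lambda_j+k-\lambda_{j+i}\ge0;\\
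\alpha&=\varepsilon_i-\varepsilon_r,& n&\le j-1,&
(\mu,\alpha)-nk&\ge\lambda_{j+i}-\lambda_j\ge0 .
\end{align*}
The imaginary root vectors which lower the degree kill every extremal
vector. As $b_j$ generates $H_\lambda$, the Poincar\'e--Birkhoff--Witt theorem
shows that the minimum is attained at $b_j$. By continuity this holds for
$j-1\le a\le j$. On this interval $A_\lambda$ is therefore affine, with slope
$$\tfrac k2(2j-1)+\lambda_j-k(j-1)=\lambda_j+\tfrac k2 .$$
So $A_\lambda$ is convex, and clearly $A_\lambda(0)=0$. Its Legendre transform
at $c$ is
$$\sum_{j\ge1}\max(0,c-\lambda_j-\tfrac k2)
+\sum_{j\le0}\max(0,\lambda_j+\tfrac k2-c)=G_\lambda(c).$$
\end{proof}

For $\lambda\in P_k^{\Gamma_1}$ and a type $(\ell,\phi)$, define
$$\Phi_\lambda(\ell,\phi)=\sum_e\ell_eA_{\lambda_e}(a_e)-\sum_v\phi_v\delta_v .$$
By \eqref{young}, for every $c\in\R^{\Gamma_1}$ we have
\begin{equation}\label{linear}
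\Phi_\lambda(\ell,\phi)\ \ge\ L_c(\ell,\phi):=
\sum_v\phi_v(\partial c-\delta)_v-\sum_e\ell_eG_{\lambda_e}(c_e).
\end{equation}

The {\it standard base} of $\ell$ is the $R$-algebra $O=\kappa[[\varpi]]$,
where $\kappa$ is an algebraic closure of the fraction field of $R$, and
$R\to O$ is the substitution $q_e\mapsto q_e\varpi^{\ell_e}$, $t\mapsto t$.
The nodes of its closed fibre are the $e$ with $\ell_e>0$. Each
$x\in\Gr(\kappa)$ gives an arc $u_\phi(x)$ over this base. We say that a
property holds for {\it general} $x$ if it holds on a nonempty open subset
of $\Gr_\kappa$. Any two such subsets meet.

\begin{prop}\label{order}
Let $s=\sum\Psi(\psi_\lambda)\neq0$ with $\psi_\lambda\in\V_\lambda[1/q]$.
For a type $(\ell,\phi)$ put
$$\mu=\min\{\ell\cdot m+\Phi_\lambda(\ell,\phi)\ :\
q^m\text{ occurs in }\psi_\lambda\}.$$

i) Along every arc over $R$ of the form $u_\phi(x)$ one has $\ord s\ge\mu$.

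ii) Over the standard base, equality holds for general $x$.
\end{prop}

\begin{proof}
i) Let $w\in H$ be an eigenvector of all $h_v$. A conformal block is invariant
under the constant element $h$ on each connected component of the curve. So
$\psi_\lambda(w\otimes b\otimes b^*)$ vanishes unless
$$h_v(w)+\sum_{e^+=v}h(b_e)-\sum_{e^-=v}h(b_e)=0\quad\text{for all }v.$$
In that case $-\sum\phi_vh_v(w)=\sum\ell_ea_eh(b_e)$. By Lemma \ref{det}
and \eqref{sew},
\begin{equation}\label{expand}
(u_\phi^*s)(w)=\sum_{\lambda,b}\varpi^{\,\epsilon+\sum_e\ell_ea_eh(b_e)}\,
q^{\deg b}\,\psi_\lambda(w\otimes b\otimes b^*).
\end{equation}
All nonzero terms carry the same power of $\varpi$, and the remaining sum
is taken in $R[1/q]$. By Lemma \ref{legendre},
\begin{equation}\label{term}
\epsilon+\sum_e\ell_e\big(\deg b_e+a_eh(b_e)\big)\ge\Phi_\lambda(\ell,\phi),
\end{equation}
with equality for some $b$. An element of $R[1/q]$ lies in the $R$-module
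generated by the monomials $q^m$ which appear in it. Hence \eqref{expand} has
order at least $\mu$ in $O$. A generator of $\sO(-k)$ at $x\in\Gr(O)$ is a
finite $O$-linear combination of such vectors $w$, so i) follows.

ii) The fibres of $\sO(-k)$ span $H$. So it suffices to show that, over the
standard base, the coefficient of $\varpi^\mu$ in \eqref{expand} is nonzero
for some $w$. This coefficient is a series in $(q,t)$, and we examine its
terms of lowest total degree.

Write $\psi_\lambda=\sum_j\gamma_{\lambda j}\psi_{\lambda j}$ in the chosen
basis of $\V_\lambda$. If $\gamma_{\lambda j}\ne0$, let $\gamma^0_{\lambda j}$
be the sum of those of its terms for which first $\ell\cdot m$, and then the
total degree, is least. Let $\Omega_\lambda$ be the sum of the terms
$q^{\deg b}\,b\otimes b^*$ of least total degree among those with equality in
\eqref{term}. These are nonzero Laurent polynomials, with coefficients in
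$\C$ and in $\HH_\lambda$ respectively. The part of lowest possible total
degree of the coefficient of $\varpi^\mu$ is
$$\sum\gamma^0_{\lambda j}\ \psi_{\lambda j}|_0\,(w\otimes\Omega_\lambda).$$
The sum is over a nonempty set of pairs $(\lambda,j)$ which does not depend
on $w$, and $\psi_{\lambda j}|_0$ is the value at the closed point of $R$.
Give $(q,t)$ general complex values. The sum becomes
$\sum_{\lambda\in\Xi}\chi_\lambda(w\otimes y_\lambda)$. Here $\Xi$ is
nonempty, each $\chi_\lambda$ is a nonzero conformal block on the
normalization $\ov C$ of the fibre over $0$, and
$0\ne y_\lambda\in\HH_\lambda$.

Consider the subspace
$$N=\Big\{(y'_\lambda)\in\bigoplus_{\lambda\in\Xi}\HH_\lambda\ :\
\sum\chi_\lambda(w\otimes y'_\lambda)=0\text{ for all }w\in H\Big\}.$$
By invariance of the $\chi_\lambda$, it is stable under the $\g$-valued
functions on $\ov C$ with poles at $P$ and at the branches of the nodes.
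Since $P$ meets every component, such functions approximate arbitrary
Laurent series at the branches. So $N$ is a submodule for the sum of the
affine Lie algebras at the branches. The $\HH_\lambda$ are simple and
pairwise nonisomorphic modules for this algebra. If $(y_\lambda)$ were in
$N$, then $N$ would be the whole sum and all $\chi_\lambda$ would vanish.
Hence $(y_\lambda)\notin N$, which proves ii).
\end{proof}

Convexity allows us to drop the restriction on the defects.

\begin{thm}\label{lower}
Let $\psi\in\V_\lambda$. Along every arc over $R$ of type $(\ell,\phi)$,
$$\ord\Psi(\psi)\ge\Phi_\lambda(\ell,\phi).$$
If $q^m\in I_\lambda$, then $q^m\Psi(\psi)$ is regular on $\sY_R$.
\end{thm}

\begin{proof}
We may assume $\psi\ne0$. The line bundle
$$p_i^*(\det E\otimes\sN^{-1})\otimes p_j^*(\det E\otimes\sN^{-1})^{-1}$$
on $\sY$ has a canonical trivialization on $\sY^\circ$. Along an arc of type
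$(\ell,\phi)$ this trivialization has order $\phi_{v(i)}-\phi_{v(j)}$, while
$q_e$ has order $\ell_e$. For $c\in\Q^{\Gamma_1}$, the function $L_c$ of
\eqref{linear} is a rational combination of these orders, because
$\sum_v(\partial c-\delta)_v=0$. So there is a $\Q$-Cartier divisor
$\Delta_c$ on $\sY_R$, lying over $B$, whose order along any arc is the value
of $L_c$ on the type of that arc.

The stack $\sY_R$ is normal, since $\Spec R\to M$ is a regular morphism. By
flatness, each of its prime divisors over $B$ dominates a prime divisor of
$\sY$. By Lemmas \ref{defect} and \ref{normalform}, its arc is of the form
$u_\phi(x)$. Proposition \ref{order} i) and \eqref{linear} now show that
${\rm div}\,\Psi(\psi)-\Delta_c$ is effective. A multiple of it is then an
effective Cartier divisor, so $\ord\Psi(\psi)\ge L_c(\ell,\phi)$ along every
arc. For a given arc, choose for $c_e$ a rational subgradient of
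$A_{\lambda_e}$ at $a_e$. Then $L_c(\ell,\phi)=\Phi_\lambda(\ell,\phi)$, which
proves the inequality.

If $q^m\in I_\lambda$, take $c$ as in Definition \ref{ideal}. Then
\eqref{linear} gives $\ell\cdot m+\Phi_\lambda(\ell,\phi)\ge0$ for all types.
So $q^m\Psi(\psi)$ has no pole along any divisor of $\sY_R$.
\end{proof}

For the converse we have to detect every pole on arcs whose closed fibre is
stable and locally free. We begin with a dimension count of a familiar kind
(cf. \cite{Te}).

\begin{lem}\label{general}
Let $C$ be a geometric fibre of $\pi$ and let $L$ be a line bundle of degree
$d$ on it. For a component $v$ of $C$ put
$\tau_v=\deg_vL+\frac rk\deg_vF-\frac r2\deg_vK$. Let $E$ be a general bundle
of rank $r$ with determinant $L$. Then every subsheaf $E'\subset E$, of ranks
$(r_v)$, satisfies
$$\frac rk\chi(E'\otimes F)\le\sum_vr_v\tau_v
-\frac12\sum_e(r_{e^+}-r_{e^-})^2-\frac12\sum_vr_v(r-r_v)\deg_vK,$$
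where $e$ runs through the nodes of $C$.
\end{lem}

\begin{proof}
We may suppose that $E/E'$ is torsion free. Then $E'$ is determined by
subbundles, of ranks $r_v$ and degrees $d'_v$, on the normalized components.
Let $g_v$ be the genera of these components. Let $s_e$ be the dimension of
the intersection of the two subspaces in the fibre of $E$ at the node $e$.
Then
$$\frac1k\chi(E'\otimes F)=\sum_v\Big(d_v'+r_v\big(1-g_v+\tfrac1k\deg_vF\big)\Big)
-\sum_e(r_{e^+}+r_{e^-}-s_e).$$
Let the determinant vary within its multidegree. The stack of pairs
$E'\subset E$ with these invariants has dimension $r^2(g-1)+\rho$, where
\begin{align*}
\rho={}&\sum_v\big(r_v\deg_vL-rd'_v-r_v(r-r_v)(g_v-1)\big)\\
&-\sum_es_e(r-r_{e^+}-r_{e^-}+s_e).
\end{align*}
The first sum is the Euler characteristic of the sheaf of homomorphisms from
the subbundles to the quotients. The second is the codimension of the
conditions on the gluing maps. Now $\deg_vK$ equals $2g_v-2$ plus the number
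of branches on $v$. Using this, one finds that
$\frac rk\chi(E'\otimes F)+\rho$ equals the right side of the asserted
inequality minus $\sum_e(r_{e^+}-s_e)(r_{e^-}-s_e)$.

So $\rho<0$ whenever the inequality fails. In a bounded family of bundles,
only finitely many sets of invariants violate the inequality. The stack of
bundles has dimension $r^2(g-1)$, so those having such a subsheaf form a
nowhere dense subset. Its closure is invariant under $\Pic^0(C)$, which
permutes the possible determinants transitively. Hence it is also nowhere
dense among the bundles with determinant $L$.
\end{proof}

We shall use two consequences. If all $r_v$ are equal to $r'$, with
$0<r'<r$, the bound is $-r'(r-r')(g-1)<0$. Next, suppose that $C$ has two
smooth components meeting in $n$ points, and let $j=|r_1-r_2|$. Then
$r_1(r-r_1)+r_2(r-r_2)\ge j(r-j)$ and $\deg_vK\ge1$, so
\begin{equation}\label{two}
\frac rk\chi(E'\otimes F)\le j\Big(|\tau_1|-\frac{nj}2-\frac{r-j}2\Big).
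\end{equation}

\begin{thm}\label{converse}
Let $\psi_\lambda\in\V_\lambda[1/q]$, and suppose that
$s=\sum\Psi(\psi_\lambda)$ is regular on $Y'_R$. If $q^m$ occurs in
$\psi_\lambda$, then $q^m\in I_\lambda$.
\end{thm}

\begin{proof}
Fix $\lambda$ and $m$, and write $G_e=G_{\lambda_e}$. Call a type {\it stable}
if its slopes are integers and, over the standard base, the closed fibre of
$u_\phi(x)$ is stable for general $x$. Such an arc maps to $Y'_R$. So
Proposition \ref{order} ii) gives
\begin{equation}\label{test}
\ell\cdot m+\Phi_\lambda(\ell,\phi)\ge0\quad\text{for every stable type.}
\end{equation}
For $\Sigma\subset\Gamma_0$, write $\delta(\Sigma)=\sum_{v\in\Sigma}\delta_v$,
and let $1_\Sigma$ be the characteristic function. Reversing an edge replaces
$(\lambda_e,c_e,a_e)$ by $(\lambda_e^*,-c_e,-a_e)$ and changes neither
$I_\lambda$ nor $\Phi_\lambda$. So we may reorient edges at will.

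{\it Step 1: one nonseparating edge $e$.} Take $\ell=1_e$ and $\phi=0$. The
closed fibre is irreducible, so the type is stable by Lemma \ref{general} and
the remark after Lemma \ref{normalform}. By \eqref{test}, $m_e\ge0$.

{\it Step 2: one separating edge $e$.} Let $\Sigma$ be the side which
contains $e^+$, and let $c=\delta(\Sigma)$. Choose integers $j_i$ with
$|j_i-(c-\lambda_{e,i})/k|\le\frac12$, and put $a=\sum j_i$. By the definition
of $G_e$, the integer $a$ is a subgradient of $G_e$ at $c$. Since $r\ge2$, we
can arrange that the $r$ rounding errors are neither all $\frac12$ nor all
$-\frac12$. Then $|a-rc/k|<r/2$. Take $\ell=1_e$ and $\phi=a1_\Sigma$. For
$L=\sN(\phi)$ we have $|\tau_1|=|rc/k-a|$, so the type is stable by Lemma
\ref{general} and \eqref{two}. Here $\Phi_\lambda(\ell,\phi)=-G_e(c)$. Thus
\eqref{test} gives $m_e\ge G_e(\delta(\Sigma))\ge0$.

{\it Step 3: reduction to a cut.} As $m_e\ge0$, the set
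$\{c:G_e(c)\le m_e\}$ is a nonempty compact interval $[\alpha_e,\beta_e]$.
We must solve $\partial c=\delta$ with $c_e\in[\alpha_e,\beta_e]$. By the
feasibility theorem of Gale and Hoffman (\cite{FF}, Chapter II), a solution
exists if and only if
\begin{equation}\label{cut}
\delta(\Sigma)\le\sum_{e\text{ enters }\Sigma}\beta_e
-\sum_{e\text{ leaves }\Sigma}\alpha_e
\end{equation}
for all nonempty proper subsets $\Sigma\subset\Gamma_0$. The inequality for
$\Sigma$ is the sum of those for its connected components. If $\Sigma$ is
connected and $\Sigma_j$ are the components of its complement, it is the sum
of the inequalities for the connected sets $\Gamma_0\setminus\Sigma_j$. So we
may assume that $\Sigma$ and its complement are both connected.

Let $\Pi$ be the set of edges between them, all oriented into $\Sigma$. If
$|\Pi|=1$, then \eqref{cut} follows from Step 2. Suppose that $|\Pi|\ge2$ and
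that \eqref{cut} fails. Then we can choose $c_e>\beta_e$, for $e\in\Pi$, such
that $\sum_\Pi c_e=\delta(\Sigma)$ and $G_e$ is differentiable at $c_e$. We
have $G_e(c_e)>m_e$, and $a_e=G_e'(c_e)$ is a positive integer. Put
$$n=\prod_{e\in\Pi}a_e,\qquad\phi=n1_\Sigma,\qquad
\ell_e=n/a_e\ \ (e\in\Pi),\qquad \ell_e=0\ \ (e\notin\Pi).$$
For every integer $n'$,
$$\Phi_\lambda(\ell,n'1_\Sigma)=\sum_{e\in\Pi}\ell_e
\big(A_{\lambda_e}(n'/\ell_e)-c_e\,n'/\ell_e\big).$$
The only subgradient of $G_e$ at $c_e$ is $a_e$. So \eqref{young} gives
\begin{gather}
\Phi_\lambda(\ell,\phi)=-\sum_{e\in\Pi}\ell_eG_e(c_e)<-\ell\cdot m,\label{pole}\\
\Phi_\lambda(\ell,n'1_\Sigma)>\Phi_\lambda(\ell,\phi)\quad\text{for }n'\ne n.
\label{strict}
\end{gather}
It remains to show that $(\ell,\phi)$ is stable, for then \eqref{pole}
contradicts \eqref{test}.

{\it Step 4: stability.} The closed fibre over the standard base has two
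smooth components. Since $\psi_\lambda\ne0$, the module $\V_\lambda$ has a
basis element $\psi$. Let $E=u_\phi(x)$ with $x$ general. By Proposition
\ref{order} ii), the order of $\Psi(\psi)$ along $E$ is
$\Phi_\lambda(\ell,\phi)$. If $E_\kappa$ is not stable, it has a nonzero proper
subsheaf $E'$ with torsion free quotient and $\chi(E'\otimes F)\ge0$. By Lemma
\ref{general} the two ranks $r_1,r_2$ of $E'$ are different, where $r_1$ is
the rank on the component given by $\Sigma$.

Form the elementary modification $E^\sharp=\ker(E\to E_\kappa/E')$, as in
Langton's method \cite{Lan}. Its closed fibre is an extension of $E'$ by
$E_\kappa/E'$, hence torsion free. So $E^\sharp$ is an arc with the same
generic fibre as $E$. Its type is $(\ell,n'1_\Sigma)$ with
$n'=n+r_1-r_2\ne n$. Moreover
$$\det R\pi_*(E^\sharp\otimes F)=\varpi^{-\chi(E'\otimes F)}
\det R\pi_*(E\otimes F),$$
because $\chi((E_\kappa/E')\otimes F)=-\chi(E'\otimes F)$. Thus the order of
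$\Psi(\psi)$ along $E^\sharp$ is
$\Phi_\lambda(\ell,\phi)-\chi(E'\otimes F)$. Theorem \ref{lower} gives
$\Phi_\lambda(\ell,n'1_\Sigma)\le\Phi_\lambda(\ell,\phi)$, contrary to
\eqref{strict}. Hence $E_\kappa$ is stable.
\end{proof}

This completes the proof of Proposition \ref{key}. We finish by showing that
Theorem \ref{main1} fails without normalization, both for the heat operator
and for the connection.

\begin{prop}\label{nonnormal}
Let $g=2$, $r\ge7$, $\sN=\sO$ and $F=\sO\oplus K$. Let the fibre $C$ over $0$
consist of two rational curves meeting in three points.

i) The morphism $\ov f$ is not flat over $0$, and the heat operator does not
preserve the sheaf $\Theta$ on $\ov S$. In particular $\ov S$ is not normal.

ii) For infinitely many $n$, the logarithmic connection of $f_*\Theta^n$ does
not preserve the subsheaf $\ov f_*\Theta^n$.
\end{prop}

\begin{proof}
Orient the three edges towards a vertex $v$, and let $\phi=2\cdot1_v$. For
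$\ell=(1,2,2)$ and $\ell=(2,1,2)$ the slopes are $(2,1,1)$ and $(1,2,1)$. In
both cases $\sO(\phi)|_C$ has bidegree $(-4,4)$. At the point
$(\theta_1,\theta_2,\theta_3)$ of the fibre of $M_\ell$ over $0$, its gluing
constants at the nodes are fixed multiples of $\theta_e^{-a_e}$. This is read
off from the equations $z'z''=\theta_e\varpi^{\ell_e}$. So each of the two
types gives every line bundle of this bidegree, and both maps $u_\phi$ reach
every bundle $E$ of this bidegree on $C$.

The right side of \eqref{two} is $j(4-j-r/2)$, which is negative for $j\ge1$.
So a general such $E$ is stable and defines a point of $\ov S$. Its
determinant moves in a family of dimension $2$. Thus the fibre dimension of
$\ov f$ jumps at $0$, and $\ov f$ is not flat.

On the relative Picard scheme, choose a function near $\det E$ whose
restriction to $\Pic(C)$ is the ratio of the first two gluing constants. Its
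pullback $\eta$ to $\ov S$ is a unit at $E$. Over $M^\circ$ the determinant
is fixed, so $\eta$ is also a rational function on $M$. On the divisor
$\varpi=0$ of $M_\ell$ it restricts to a constant times
$\theta_1^{-a_1}\theta_2^{a_2}$. The vector field
$\xi=q_1\partial/\partial q_1$ lifts to $\theta_1\partial/\partial\theta_1$.
Hence $\xi(\eta)/\eta$ tends to $-2$ along the first family through $E$, and
to $-1$ along the second. So $\xi(\eta)=[D_\xi,\eta]$ is not regular at
$E\in\ov S$. With Theorem \ref{main1} this proves i).

Let $\sD$ act on rational sections of $\Theta^n$, for $n\ge0$, as $nk+r$ times
the operator \eqref{heat} of level $nk$. The grading operator, $\xi$ and the
$J_a(m)$ act as derivations. So $\sD$ is a differential operator of order
$\le2$ on the graded algebra of rational sections, and $\sD\eta=r\,\xi(\eta)$.
If ii) were false, $\sD$ would preserve the algebra
$\sO_M\oplus\bigoplus_{n\ge n_0}\ov f_*\Theta^n$ for some $n_0\ge1$. It would
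then preserve the localization of this algebra at any homogeneous element
$\sigma$ of positive degree. The degree zero part of this localization is
the ring of functions on $\{\sigma\ne0\}\subset\ov S$. Since $\Theta$ is
ample, we can choose $\sigma$ such that this open set contains $E$ and $\eta$
is regular on it. Then $\xi(\eta)$ would be regular at $E$, a contradiction.
\end{proof}

\end{document}
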